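\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\def\RR{\mathbf{R}}
\def\KK{\mathbf{K}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\SH{\mathrm{SH}^+}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large\bf A Short Proof of the Conditional Gauge Theorem
for Symmetric Stable Processes on Rough Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a symmetric $\alpha$-stable process on $\RR^n$, where
$0<\alpha<2$ and $n\ge2$. We give a short proof of the conditional gauge
theorem for $X$ and Kato class potentials, due for bounded Lipschitz domains
to Chen and Song and to Bogdan and Byczkowski. The proof uses no Harnack or
boundary Harnack inequality and no spectral theory, and it works in every
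bounded open set. Its main step is a 3G inequality with a constant independent
of the set. Uniform bounds on conditional lifetimes and intrinsic
ultracontractivity follow from the same estimates.
\end{abstract}

\section{Introduction}

Fix $n\ge 2$ and $0<\alpha<2$, and let $X$ be the symmetric $\alpha$-stable
process on $\RR^n$, that is, the L\'evy process with
\[
E^0\big[e^{i\xi\cdot X_t}\big]=e^{-t|\xi|^\alpha}.
\]
Unlike Brownian motion, $X$ can pass between any two regions of space in one
step: it jumps from $x$ to $y$ with intensity $j(x,y)=A|x-y|^{-n-\alpha}$,
where $A=A(n,\alpha)>0$.

\begin{defn}
The {\bf Kato class} $\KK_{n,\alpha}$ consists of the Borel functions $q$ on
$\RR^n$ for which
\[
\lim_{r\downarrow0}\,\sup_{x\in\RR^n}\int_{|x-y|\le r}
|q(y)|\,|x-y|^{\alpha-n}\,dy=0 .
\]
\end{defn}

Given $q\in\KK_{n,\alpha}$, write $e_q(t)=\exp(\int_0^tq(X_u)\,du)$. Let $D$
be a nonempty open set of finite measure and $\tau_D$ the first exit time from
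$D$. The pair $(D,q)$ is {\it gaugeable} if the gauge
$g(x)=E^x[e_q(\tau_D)]$ is bounded on $D$. We write $P^D_t$, $L^D$ and $G_D$
for the semigroup, generator and Green function of $X$ killed at $\tau_D$.

\begin{defn}
$\SH$ is the class of lower semicontinuous functions $h:D\to[0,\infty]$ such
that $P^D_th\le h$ for all $t>0$.
\end{defn}

This class contains the nonnegative superharmonic functions of the killed
process (see \cite[Section 1]{CS2}). If $h\in\SH$ and $0<h(x)<\infty$, the law
$P^x_h$ of the $h$-conditioned process, whose lifetime we call $\zeta$, is
determined by
\begin{equation}\label{e:h}
E^x_h[Z;\,t<\zeta]=h(x)^{-1}E^x[Z\,h(X_t);\,t<\tau_D]
\end{equation}
for $Z\ge0$ depending on the path up to time $t$. When $D$ is a bounded
Lipschitz domain, each $z\in\RR^n$ gives a positive function $h\in\SH$, finite
except possibly at $z$: the Green function $G_D(\cdot,z)$ if $z\in D$, the
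Martin kernel $M_D(\cdot,z)$ if $z\in\partial D$, and the Poisson kernel
$K_D(\cdot,z)$ if $z\notin\overline D$. The corresponding law, defined for
$x\in D\setminus\{z\}$, is written $P^x_z$. We prove the following theorem.

\begin{thm}[Conditional Gauge Theorem]\label{t:main}
Let $D$ be a bounded open set, let $q\in\KK_{n,\alpha}$, and suppose that
$(D,q)$ is gaugeable. There is $c>1$ such that
\[
c^{-1}\le E^x_h[e_q(\zeta)]\le c
\qquad\text{whenever } h\in\SH \text{ and } 0<h(x)<\infty .
\]
In particular, if $D$ is a bounded Lipschitz domain, then
$c^{-1}\le E^x_z[e_q(\zeta)]\le c$ for all $z\in\RR^n$ and
$x\in D\setminus\{z\}$.
\end{thm}

The last assertion is the main theorem of Chen and Song \cite{CS2}, who had
treated $C^{1,1}$ domains in \cite{CS1}. Lipschitz domains were treated
independently by Bogdan and Byczkowski \cite{BB}. For the earlier Brownian
theory, see Cranston, Fabes and Zhao \cite{CFZ} and the book \cite{CZ}.

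The proofs known to us have two stages. The first deduces a 3G inequality from
the boundary Harnack principle, proved for Lipschitz domains by Bogdan
\cite{Bo}. This stage has been extended to $\kappa$-fat sets \cite{SW,H1,KL}.
The second passes from the 3G inequality to the conditional gauge. In
\cite{CS2} it goes through logarithmic Sobolev inequalities, Whitney chains
and intrinsic ultracontractivity. It can now be replaced by the general
theorems of Chen and Song \cite{CS3}, Chen \cite{C} or Hansen \cite{H2}, but
these take a condition of 3G type as a hypothesis, so the first stage remains.

In this paper both stages are done directly, and the geometry of $\partial D$
never appears. Let $\omega(x)=(1+|x|)^{-n-\alpha}$ and $\psi=G_D\omega$, and
suppose that $0\in D$. We show that
\[
\psi(x)\psi(y)\le c\,G_D(x,y),\qquad\text{and}\qquad
G_D(0,x)\le c\,\psi(x)\quad\text{if }|x|\ge1 .
\]
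The first bound comes from a maximum principle argument and the second from
the mean value inequality for balls. Together they give the 3G inequality at
unit scale, and hence at every scale. A splitting of the time integral then
bounds the Green operator of $L^D+q$ by a multiple of $G_D$, and Theorem
\ref{t:main} follows for all $h$ at once. Thus interior, boundary and exterior
points $z$ need no separate arguments, and the Martin kernel is needed only to
state the special case.

Several ingredients are borrowed. The averaging of Poisson kernels in Lemma
\ref{l:up} is due to Bogdan \cite{Bo}. Comparing a harmonic function with a
weighted integral of it times a potential is the idea behind the boundary
Harnack principles for arbitrary open sets of Bogdan, Kulczycki and
Kwa\'snicki \cite{BKK} and of Ros-Oton and Serra \cite{RS}; these are the
closest relatives of Section 3. Lemma \ref{l:low} is a weighted version, with
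a universal constant, of the bound $G_D(x,y)\ge c_D\,E^x\tau_D\,E^y\tau_D$,
which follows from Kulczycki's theorem \cite{K} that $L^D$ is intrinsically
ultracontractive on every bounded open set. Its classical analogue is the
Morel--Oswald inequality (see \cite{BC}), and our proof refines the usual test
with the negative part. Grzywny and Ryznar \cite[Theorem 3.1]{GR} combined
Kulczycki's bound with a splitting of the time integral to compare Green
functions, and Theorem \ref{t:green} adapts that argument and the one in
\cite{CS2}. What we add is the direct proof of Lemma \ref{l:low} and the
observation that it makes the boundary Harnack principle unnecessary. We do
not know of an earlier statement of Theorem \ref{t:main} or Theorem \ref{t:3g}
without an assumption on $\partial D$.

Section 2 lists the standard facts that we use, and Sections 3--5 prove
Theorem \ref{t:main}. Section 6, which is not needed for it, recovers the
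intrinsic ultracontractivity theorem of \cite{CS2}.

\section{Preliminaries}

Throughout, $D$ is a nonempty open set of finite measure $|D|$. Functions are
Borel, and functions on $D$ are extended by zero. We write $\|f\|_\infty$ for
the supremum of $|f|$ over all of $D$, and put
\[
\ip uv=\int_Duv\,dx,\qquad
\|f\|_*=\sup_{x\in\RR^n}\int_D|f(y)|\,|x-y|^{\alpha-n}\,dy .
\]
The letter $c$ denotes a positive constant that may change at each occurrence.
In Sections 3 and 4 it depends only on $n$ and $\alpha$. We use the following
classical facts.

\medskip\noindent
{\bf Green function} (see \cite[Section 2]{BKK}). $G_D(x,y)$ is symmetric,
continuous off the diagonal of $D\times D$, infinite on the diagonal, and at
most $c(n,\alpha)|x-y|^{\alpha-n}$. Hence
$G_Df(x)=E^x\int_0^{\tau_D}f(X_t)\,dt=\int_DG_D(x,y)f(y)\,dy$ is bounded and
continuous in $D$ for bounded $f$. For $r>0$ and $z\in\RR^n$,
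\begin{equation}\label{e:scale}
G_{z+rD}(z+rx,z+ry)=r^{\alpha-n}G_D(x,y).
\end{equation}

\noindent
{\bf Dirichlet form} \cite{FOT}. The killed process has the Dirichlet form
\[
\EE(u,v)=\frac12\int_{\RR^n}\int_{\RR^n}
(u(x)-u(y))(v(x)-v(y))\,j(x,y)\,dx\,dy ,
\]
whose domain $\FF\subset L^2(D)$ is closed under $u\mapsto u^\pm$. Since
$G_D=(-L^D)^{-1}$ on $L^2(D)$, for bounded $f$ we have
\begin{equation}\label{e:form}
G_Df\in\FF,\qquad \EE(G_Df,v)=\ip fv\quad\text{for }v\in\FF .
\end{equation}

\noindent
{\bf Exit from a ball} \cite{BGR}. Under $P^0$, the position of $X$ on leaving
$B(0,\rho)$ has density
\begin{equation}\label{e:ball}
k_\rho(y)=c(n,\alpha)\,\rho^\alpha(|y|^2-\rho^2)^{-\alpha/2}|y|^{-n}
\,1_{\{|y|>\rho\}} .
\end{equation}

\noindent
{\bf Compensation formula} \cite{Be}. If $Z\ge0$ is predictable, $d>0$ and
$\kappa_d=\int_{|y|>d}j(0,y)\,dy$, then
\begin{equation}\label{e:comp}
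E^x\sum_{t>0}Z_t\,1_{\{|X_t-X_{t-}|>d\}}=\kappa_d\,E^x\int_0^\infty Z_t\,dt .
\end{equation}

\noindent
{\bf Feynman--Kac semigroup} \cite[Chapter 3]{CZ}. For $q\in\KK_{n,\alpha}$
we have $\sup_xE^x[e_{2|q|}(1)]<\infty$, and
\[
T_tf(x)=E^x[e_q(t)f(X_t);\,t<\tau_D]
\]
is a strongly continuous symmetric semigroup on $L^2(D)$. Its generator is
denoted by $L^D+q$.

\medskip
The density of $X_t$ is at most $c\,t^{-n/\alpha}$, so the Cauchy--Schwarz
inequality gives the first of the bounds
\begin{equation}\label{e:smooth}
\|T_tf\|_\infty\le c\,t^{-n/(2\alpha)}\|f\|_2\quad(0<t\le1),\qquad
\|T_1f\|_\infty\le c\,\|f\|_1 ,
\end{equation}
where $c$ depends on $q$. The second follows because, by symmetry, $T_{1/2}$
is also bounded from $L^1$ to $L^2$.

\begin{lemma}\label{l:kato}
If $D$ is bounded and $q\in\KK_{n,\alpha}$, then $\|q\|_*<\infty$ and
$\|(q-N)^+\|_*\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
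The Kato condition makes $q$ locally integrable, so $q\in L^1(D)$. If
$|f|\le|q|$ and $r>0$, then
\[
\|f\|_*\le\sup_x\int_{|x-y|\le r}|q(y)|\,|x-y|^{\alpha-n}\,dy
+r^{\alpha-n}\int_D|f|\,dy .
\]
Take $f=q$ for the first claim. For the second, take $f=(q-N)^+$, let
$N\to\infty$, and then let $r\to0$.
\end{proof}

\section{3G Theorem}

Recall that $\omega(x)=(1+|x|)^{-n-\alpha}$ and $\psi=G_D\omega$. Since
$|x-y|\le(1+|x|)(1+|y|)$,
\begin{equation}\label{e:rank}
j(x,y)\ge A\,\omega(x)\,\omega(y),\qquad x,y\in\RR^n .
\end{equation}

\begin{lemma}\label{l:low}
$\psi(x)\psi(y)\le c\,G_D(x,y)$ for all $x,y\in D$.
\end{lemma}

\begin{proof}
Put $K=A^{-1}+\ip\omega\psi$. As $\omega$ is bounded and integrable on $\RR^n$
and $G_D(x,y)\le c|x-y|^{\alpha-n}$, we have $K\le c$. Let $f\ge0$ be bounded,
let $0<t<\ip\psi f/K$, and put $w=G_Df-t\psi\in\FF$. By the symmetry of $G_D$,
\[
\ip\omega{w^+}\ge\ip\omega w=\ip\psi f-t\ip\omega\psi>t/A .
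\]
On the other hand, (\ref{e:form}) and (\ref{e:rank}) give
\begin{align*}
-t\ip\omega{w^-}&\le\ip{f-t\omega}{w^-}=\EE(w,w^-)\le\EE(w^+,w^-)\\
&=-\iint w^+(x)\,w^-(y)\,j(x,y)\,dx\,dy
\le-A\ip\omega{w^+}\ip\omega{w^-}.
\end{align*}
These two inequalities force $\ip\omega{w^-}=0$. As $w$ is continuous in $D$,
it follows that $w\ge0$. Letting $t\uparrow\ip\psi f/K$, we obtain
\[
\psi(x)\ip\psi f\le K\,G_Df(x),\qquad x\in D,
\]
which is also true when $\ip\psi f=0$. Since $f$ is arbitrary,
$\psi(x)\psi(y)\le KG_D(x,y)$ for almost every $y$, and then for every
$y\ne x$ by continuity.
\end{proof}

\begin{lemma}\label{l:up}
If $0\in D$, then $G_D(0,x)\le c\,\psi(x)$ for all $x\in D$ with $|x|\ge1$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded and vanish on $B(0,1)$, and put $u=G_Df$. Let
$\frac12<\rho<1$ and $\sigma=\tau_{B(0,\rho)}$. Since $f(X_t)=0$ for
$t<\sigma$, the strong Markov property gives
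\[
u(0)=E^0[u(X_\sigma);\,\sigma<\tau_D]\le\ip{k_\rho}u .
\]
By (\ref{e:ball}), $k_\rho(y)\le c\,(|y|-\rho)^{-\alpha/2}$ for $|y|>\rho$,
and $k_\rho(y)\le c\,|y|^{-n-\alpha}$ for $|y|\ge2$. As $\alpha/2<1$, it
follows that $\int_{1/2}^1k_\rho\,d\rho\le c\,\omega$. Averaging over $\rho$,
we get
\[
G_Df(0)\le c\ip\omega{G_Df}=c\ip\psi f .
\]
Since $f$ is arbitrary, the claim holds for almost every $x\in D$ with
$|x|\ge1$, and then for every such $x$ by continuity.
\end{proof}

\begin{thm}[3G Theorem]\label{t:3g}
There is $c=c(n,\alpha)$ such that for distinct $x,y,z\in D$,
\[
G_D(x,z)\,G_D(z,y)\le c\,\big(|x-z|\wedge|y-z|\big)^{\alpha-n}\,G_D(x,y).
\]
\end{thm}

\begin{proof}
By (\ref{e:scale}) the inequality is invariant under translations and
dilations, and the constants in the two lemmas do not depend on $D$. So we may
assume that $z=0$ and $|x|\wedge|y|=1$. Then
\[
G_D(x,0)\,G_D(0,y)\le c\,\psi(x)\psi(y)\le c\,G_D(x,y). \qedhere
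\]
\end{proof}

\begin{corollary}\label{c:h}
There is $\gamma=\gamma(n,\alpha)$ such that for all $h\in\SH$ and all $f$
with $\|f\|_*<\infty$,
\begin{equation}\label{e:key}
G_D(|f|h)\le\gamma\,\|f\|_*\,h\qquad\text{on }D .
\end{equation}
\end{corollary}

\begin{proof}
Theorem \ref{t:3g} gives
\[
\int_DG_D(x,z)\,|f(z)|\,G_D(z,y)\,dz\le2c\,\|f\|_*\,G_D(x,y).
\]
Integrating against $v(y)\,dy$ proves (\ref{e:key}), with $\gamma=2c$, for
$h=G_Dv$ and any $v\ge0$. If $h\in\SH$ is bounded, then $P^D_th\uparrow h$ as
$t\downarrow0$ by lower semicontinuity and Fatou's lemma. Hence
$v_t=(h-P^D_th)/t\ge0$ satisfies
$G_Dv_t=t^{-1}\int_0^tP^D_uh\,du\uparrow h$, and (\ref{e:key}) follows by
monotone convergence. For general $h$, apply this to $h\wedge k\in\SH$ and let
$k\to\infty$.
\end{proof}

\section{Conditional Lifetimes}

\begin{thm}\label{t:life}
Let $h\in\SH$, $0<h(x)<\infty$ and $\|f\|_*<\infty$. Then
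\[
E^x_h\int_0^\zeta|f(X_t)|\,dt\le\gamma\,\|f\|_*
\qquad\text{and}\qquad
E^x_h[\zeta]\le c(n,\alpha)\,|D|^{\alpha/n}.
\]
\end{thm}

\begin{proof}
By (\ref{e:h}) the first expectation equals $G_D(|f|h)(x)/h(x)$, so
(\ref{e:key}) applies. For the second, take $f=1$. Splitting the integral that
defines $\|1\|_*$ at $|x-y|=|D|^{1/n}$ shows that
$\|1\|_*\le c\,|D|^{\alpha/n}$.
\end{proof}

This contains the uniform lifetime bound of \cite[Section 4]{CS2}, where $L^D$
is assumed to be intrinsically ultracontractive.

\section{Conditional Gauge Theorem}

From here on $D$ is bounded, $q\in\KK_{n,\alpha}$, and constants may also
depend on $D$ and $q$. Put
\[
s=G_D1,\qquad V_qf=\int_0^\infty T_tf\,dt .
\]
Since $\inf_D\omega>0$, we have $s\le c\,\psi$, and Lemma \ref{l:low} gives
\begin{equation}\label{e:hopf}
\ip sf\,s\le c\,G_Df\qquad\text{for }f\ge0 .
\end{equation}
The next lemma is the familiar use of Khas'minskii's series and Jensen's
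inequality. Only its upper bound is needed for Theorem \ref{t:main}.

\begin{lemma}\label{l:R}
There is $N>0$ such that the operator $R=\int_0^\infty e^{-Nt}T_t\,dt$
satisfies $c^{-1}G_Df\le Rf\le2\,G_Df$ for all $f\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:kato}, choose $N$ so that $p=(q-N)^+$ satisfies
$\gamma\|p\|_*\le\frac12$. Then $e^{-Nt}e_q(t)\le e_p(t)$. Write
$Qu=G_D(pu)$. Expanding the exponential, and using the Markov property and
then (\ref{e:key}), we get
\[
Rf(x)\le E^x\int_0^{\tau_D}e_p(t)f(X_t)\,dt
=\sum_{k\ge0}Q^kG_Df(x)\le\sum_{k\ge0}2^{-k}G_Df(x).
\]
For the lower bound we may assume that $f$ is bounded and $m=G_Df(x)>0$. The
measure $1_{\{t<\tau_D\}}f(X_t)\,dt\,dP^x$ has mass $m$. By the Markov
property, the integral of $\int_0^t|q(X_u)-N|\,du$ against it is
$G_D(|q-N|\,G_Df)(x)\le\gamma\|q-N\|_*\,m$. Jensen's inequality now gives
$Rf(x)\ge e^{-\gamma\|q-N\|_*}m$.
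\end{proof}

\begin{lemma}\label{l:V1}
If $(D,q)$ is gaugeable, then $V_q1$ is bounded.
\end{lemma}

\begin{proof}
Let $d$ be the diameter of $D$. During $(0,\tau_D]$, a jump longer than $d$
can occur only at time $\tau_D$. So (\ref{e:comp}) with
$Z_t=e_q(t)1_{\{t\le\tau_D\}}$ gives
$\kappa_dV_q1(x)\le E^x[e_q(\tau_D)]=g(x)$.
\end{proof}

\begin{thm}\label{t:green}
If $(D,q)$ is gaugeable, then $c^{-1}G_Df\le V_qf\le c\,G_Df$ on $D$ for all
$f\ge0$.
\end{thm}

\begin{proof}
The lower bound holds because $V_qf\ge Rf$. By Lemma \ref{l:R},
\[
\int_0^3T_tf\,dt\le e^{3N}Rf\le c\,G_Df .
\]
In particular, $U=\int_0^1T_t\,dt$ satisfies $Uf\le c\,G_Df$. For
$a,b\in[0,1]$,
\[
\int_3^\infty T_tf\,dt\le\int_{1+a+b}^\infty T_tf\,dt=T_aV_qT_1T_bf .
\]
Integrating over $a$ and $b$ bounds the left side by $UV_qT_1Uf$. By Lemma
\ref{l:V1} and (\ref{e:smooth}),
\[
\|V_qT_1Uf\|_\infty\le c\,\|T_1Uf\|_\infty\le c\,\|Uf\|_1
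\le c\ip1{G_Df}=c\ip sf .
\]
Therefore, by (\ref{e:hopf}),
\[
\int_3^\infty T_tf\,dt\le c\ip sf\,U1\le c\ip sf\,s\le c\,G_Df . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:life} and Jensen's inequality,
$E^x_h[e_q(\zeta)]\ge e^{-\gamma\|q\|_*}$. The same theorem shows that
$\int_0^\zeta|q(X_t)|\,dt$ is $P^x_h$-almost surely finite, so
\[
e_q(\zeta)=1+\int_0^\zeta e_q(t)\,q(X_t)\,dt .
\]
By (\ref{e:h}), Theorem \ref{t:green} and (\ref{e:key}),
\[
E^x_h[e_q(\zeta)]\le1+\frac{V_q(|q|h)(x)}{h(x)}
\le1+c\,\frac{G_D(|q|h)(x)}{h(x)}\le1+c\,\gamma\,\|q\|_* .
\]
Neither bound depends on $x$ or $h$.
\end{proof}

\section{Intrinsic Ultracontractivity}

In this section $(D,q)$ need not be gaugeable. Let $u_q(t,x,y)$ be the
symmetric kernel of $T_t$. By (\ref{e:smooth}), $T_t$ is a Hilbert--Schmidt
operator. Let $\lambda_0$ be the largest eigenvalue of $H=L^D+q$, and let
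$\varphi_0=e^{-\lambda_0t}T_t\varphi_0$ be the positive eigenfunction with
$\|\varphi_0\|_2=1$. It is bounded, again by (\ref{e:smooth}). Intrinsic
ultracontractivity of $H$, in the sense of Davies and Simon \cite{DS}, means
that for each $t>0$ there is $c_t$ with $|T_tf|\le c_t\|f\|_2\,\varphi_0$ for
all $f\in L^2(D)$.

Chen and Song \cite{CS2} proved this for H\"older domains of order $0$, which
are bounded, so the next theorem contains their result. For $q=0$ it is known
from \cite{K} and \cite[Section 2]{GR}.

\begin{thm}
For every bounded open set $D$ and every $q\in\KK_{n,\alpha}$, the operator
$L^D+q$ is intrinsically ultracontractive. Moreover,
$c^{-1}s\le\varphi_0\le c\,s$ and
\[
u_q(t,x,y)\le c\,(t\wedge1)^{-2-n/\alpha}\,e^{\lambda_0t}\,
\varphi_0(x)\varphi_0(y),\qquad t>0,\ x,y\in D .
\]
\end{thm}

\begin{proof}
Take $N$ and $R$ from Lemma \ref{l:R}. Since $R\varphi_0$ is finite,
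$N>\lambda_0$. Thus $R=(N-H)^{-1}$, and $\varphi_0=(N-\lambda_0)R\varphi_0$ is
comparable to $G_D\varphi_0$. The latter is comparable to $s$, by
(\ref{e:hopf}) and the boundedness of $\varphi_0$.

Let $f\in L^2(D)$ and $0<t\le1$, and put $F=(N-H)T_{t/2}f$. The spectral
theorem gives $\|F\|_2\le c\,t^{-1}\|f\|_2$. At every point of $D$ we have
$T_tf=T_{t/2}RF=RT_{t/2}F$. So Lemma \ref{l:R} and (\ref{e:smooth}) yield
\[
|T_tf|\le2\,\|T_{t/2}F\|_\infty\,s
\le c\,t^{-1-n/(2\alpha)}\,\|f\|_2\,\varphi_0 .
\]
For $t>1$, apply this at time $1$ to $T_{t-1}f$, whose $L^2$ norm is at most
$e^{\lambda_0(t-1)}\|f\|_2$. This proves intrinsic ultracontractivity, and
shows that
\[
\|u_q(t,x,\cdot)\|_2\le c\,(t\wedge1)^{-1-n/(2\alpha)}\,
e^{\lambda_0t}\varphi_0(x),\qquad t>0 .
\]
The kernel bound follows, since
$u_q(t,x,y)=\ip{u_q(t/2,x,\cdot)}{u_q(t/2,y,\cdot)}$.
\end{proof}

\noindent{\bf Remark.} The jumps of $X$, through (\ref{e:rank}), take the
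place of all assumptions on $\partial D$. For Brownian motion some assumption
is necessary: Cranston and McConnell \cite{CM}, who proved the planar Brownian
analogue of the lifetime bound in Theorem \ref{t:life}, also found a bounded
domain in $\RR^3$ in which a conditioned Brownian motion has infinite expected
lifetime.

\end{document}
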